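\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{The sumset game of Erd\H os and Spencer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of $r+s$ vectors that spans a rational vector space of dimension $r$ and satisfies $A\cap(-A)=\emptyset$. We prove that for $s\ge5$ it has at least
\[
2^{r-2}(s^2+3s+4)
\]
subset sums. This is sharp for every $r$, and we also find the exact minimum for $s\le4$. The result determines every value $V(r,s)$ of the sumset game introduced by Erd\H os and Spencer in 1989, and proves their conjecture $V(r,s)\ge cs^22^r$ with the optimal constant $c=1/4$. As an application, we locate the dimensions of the largest finite sums set and of the largest Hilbert cube in a random set of integers, each to within two consecutive values.
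\end{abstract}

\section{Introduction}

For a finite subset $A$ of an abelian group, write
\[
\Sigma(A)=\Big\{\sum_{a\in A'}a:\ A'\subseteq A\Big\},\qquad \sigma(A)=|\Sigma(A)|.
\]
When $A$ consists of positive integers, $\Sigma^*(A)=\Sigma(A)\setminus\{0\}$ is its \emph{finite sums set}. By Folkman's theorem, if $N$ is large in terms of $k$, then every two-colouring of $[N]=\{1,\dots,N\}$ has a colour class containing $\Sigma^*(A)$ for some $A$ of size $k$. Erd\H os and Spencer~\cite{ES} used a uniformly random colouring to show that this requires $N>2^{ck^2/\log k}$.

The analysis of a random colouring turns on a balance between two quantities: the number of independent parameters in $A$, and the number of its subset sums. Erd\H os and Spencer expressed this as a game. In the \emph{$(r,s)$ sumset game}, Player~1 names $r\ge1$ distinct positive integers. Player~2 sees them and names $s\ge0$ further positive integers, so as to form a set $A$ of size $r+s$. Player~1 then receives $|\Sigma^*(A)|$. Let $V(r,s)$ be the value of the game. Erd\H os and Spencer asked for an exact formula for $V(r,s)$ and made the following conjecture.

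\begin{conjecture}[Erd\H os and Spencer \cite{ES}]\label{conj}
There is a constant $c>0$ such that $V(r,s)\ge cs^22^r$ for all $r$ and $s$.
\end{conjecture}

The case $r=1$ is the classical fact that $n$ distinct positive numbers have at least $\binom{n+1}2+1$ subset sums. Sets at or near this minimum were studied by Nathanson~\cite{Nat}, by Carpenter, Defant and Kravitz~\cite{CDK} and by Chen~\cite{Chen}. The closest earlier result we know of is \cite[Theorem 1.2]{CDK}. It shows that if $n$ positive reals have at most $Cn^2$ subset sums, then all but $O_C(1)$ of them are integer multiples of one number. From this one can deduce that $V(r,s)\sim2^{r-2}s^2$ when $r$ is fixed and $s\to\infty$. The proof uses the Freiman--Ruzsa theorem, and it does not give the uniformity in $r$ that Conjecture~\ref{conj} requires.

We determine $V(r,s)$ for all $r$ and $s$. Put
\[
\gamma(r,s)=\frac{s^2+3s+4}{4}\qquad\text{if $r=1$, or $s=0$, or $s\ge5$,}
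\]
and define the remaining values by the table
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\gamma(r,s)&s=1&s=2&s=3&s=4\\ \hline
r=2&7/4&3&5&15/2\\
r\ge3&7/4&3&19/4&59/8
\end{array}
\]

\begin{theorem}\label{thm:game}
For all $r\ge1$ and $s\ge0$,
\[
V(r,s)=2^r\gamma(r,s)-1.
\]
In particular, Conjecture~\ref{conj} holds with $c=1/4$, and with no larger constant.
\end{theorem}

The lower bound comes from the following inequality, which is the main result of the paper. It does for subset sums what Freiman's dimension lemma~\cite{Fre} does for $A+A$. Call $A$ \emph{asymmetric} if $A\cap(-A)=\emptyset$. All vector spaces are over $\Q$, and a \emph{line} is a one-dimensional subspace.

\begin{theorem}\label{thm:main}
Let $A$ be an asymmetric set of $r+s$ vectors spanning a space of dimension $r\ge1$. Then
\[
\sigma(A)\ge2^r\gamma(r,s).
\]
\end{theorem}

For $s\ge5$, equality is attained by a basis $e_1,\dots,e_r$ together with $2e_1,\dots,(s+1)e_1$. In dimension two we shall also need to know that a set without a line of this kind has many more subset sums.

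\begin{proposition}\label{prop:plane}
Let $A$ be an asymmetric set of $n$ vectors spanning a plane, and suppose that no line contains $n-1$ of them. Then $\sigma(A)\ge\frac32n^2-18n$.
\end{proposition}

We now return to random sets. For $X\subseteq[N]$, let $g(X)$ be the largest size of a set $A$ of positive integers with $\Sigma^*(A)\subseteq X$. Let $h(X)$ be the largest size of such a set for which some translate of $\Sigma(A)$ lies in $X$. Thus $h(X)$ is the largest dimension of a Hilbert cube in $X$ with distinct generators.

Balogh, Eberhard, Narayanan, Treglown and Wagner~\cite{BENTW} obtained a doubly exponential lower bound in Folkman's theorem from a non-uniform colouring. They also observed, using an inverse Littlewood--Offord theorem of Nguyen and Vu~\cite{NV}, that the classes of the uniform colouring have $g(X)=\Theta(\sqrt{\log N})$. For a random set of constant density, the results of Hegyv\'ari~\cite{Heg} and of Conlon, Fox and Sudakov~\cite{CFS} give $h(X)=\Theta(\sqrt{\log N})$. We replace both orders of magnitude by two consecutive values.

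\begin{theorem}\label{thm:random}
Fix $p\in(0,1)$ and $\eps>0$. Let $X$ contain each element of $[N]$ independently with probability $p$, and put $\ell=\log_{1/p}N$. With probability tending to $1$ as $N\to\infty$,
\begin{align*}
\big\lfloor\sqrt{2\ell}+\tfrac12-\eps\big\rfloor&\le g(X)\le\big\lfloor\sqrt{2\ell}+\tfrac12+\eps\big\rfloor,\\
\big\lfloor2\sqrt{\ell}-\tfrac12-\eps\big\rfloor&\le h(X)\le\big\lfloor2\sqrt{\ell}-\tfrac12+\eps\big\rfloor.
\end{align*}
\end{theorem}

With $p=1/2$, the first line gives the size of the largest set whose finite sums are monochromatic in the colouring of Erd\H os and Spencer.

Section~\ref{sec:deduce} derives Theorems~\ref{thm:game} and~\ref{thm:random} from Theorem~\ref{thm:main} and Proposition~\ref{prop:plane}. Section~\ref{sec:tools} collects some inequalities for subset sums of vectors with repetitions. These are used in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main} and Proposition~\ref{prop:plane}. The proofs are self-contained and use no computer calculation.

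\section{The game and random sets: Theorems~\ref{thm:game} and~\ref{thm:random}}\label{sec:deduce}

We pass from integers to vectors by the subset sum version of Freiman's universal model. Let $A=\{a_1,\dots,a_n\}$ be a set of positive integers, and let $\Lambda\subseteq\Q^n$ be spanned by the vectors $z\in\{-1,0,1\}^n$ with $\sum z_ia_i=0$. The \emph{model} of $A$ is the set $\tilde A$ of images of the unit vectors in $\Q^n/\Lambda$, and the \emph{dimension} of $A$ is $n-\dim\Lambda$. Two subsets of $A$ have equal sums exactly when the corresponding subsets of $\tilde A$ do. Hence $\tilde A$ is an asymmetric set of $n$ vectors with $\sigma(\tilde A)=\sigma(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Put $n=r+s$. Only finitely many subspaces of $\Q^n$ are spanned by vectors of $\{-1,0,1\}^n$. From each of them choose, if possible, a non-zero vector supported on the first $r$ coordinates. Player~1 names $a_i=M^i$ for $1\le i\le r$, with $M$ so large that $(a_1,\dots,a_r)$ is orthogonal to none of the chosen vectors. Whatever the reply, $\Lambda$ then contains no non-zero vector supported on the first $r$ coordinates, so $A$ has dimension at least $r$. Map $\Q^n/\Lambda$ linearly onto $\Q^r$, injectively on the finite set $\Sigma(\tilde A)$. Theorem~\ref{thm:main} applies to the image of $\tilde A$ and gives $\sigma(A)\ge2^r\gamma(r,s)$.

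For the upper bound, let Player~1 make any choice. Let $c$ be the largest number named and, when they exist, let $b$ and $a$ be the second and third largest. In each reply below the new numbers are distinct and exceed $c$, so the reply is legal. Each number of Player~1 that is not involved in the reply at most doubles the number of subset sums.

The reply $2c,\dots,(s+1)c$ gives $\sigma(A)\le2^{r-1}\big(\binom{s+2}2+1\big)=2^{r-2}(s^2+3s+4)$.

If $r\ge2$ and $1\le s\le4$, put $e=b+c$ and reply with the first $s$ of the numbers $e$, $b+e$, $2e$, $b+2e$. Replacing $c$ by $-c=b-e$ only translates the set of subset sums. The numbers involved are then $j$ consecutive terms of a progression with difference $e$, together with multiples of $e$ whose subset sums are $0,e,\dots,(t-1)e$. Here $(j,t)=(2,2),(3,2),(3,4),(4,4)$ for $s=1,2,3,4$. The sums that use $i$ terms of the progression take at most $i(j-i)+t$ values. Adding over $0\le i\le j$ gives at most $7,12,20,30$ sums respectively.

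If $r\ge3$ and $s\in\{3,4\}$, reply with the first $s$ of $a+c$, $b+c$, $a+b+c$, $a+b+2c$. Regard $a,b,c$ as indeterminates and sort the subset sums by the coefficient of $a$. There are $7+12+12+7=38$ of them when $s=3$, and $7+14+17+14+7=59$ when $s=4$.

In every case one of these replies gives $\sigma(A)\le2^r\gamma(r,s)$. The last assertion of the theorem follows from
\begin{equation}\label{eq:gamma}
\gamma(r,s)\ge\frac{s^2}4+1
\end{equation}
and from $\gamma(r,s)\sim s^2/4$ as $s\to\infty$.
\end{proof}

For Theorem~\ref{thm:random} we need to count sets with a given dimension and a given number of subset sums. The first half of the next proof studies the same increments as \cite[Section 2]{CDK}. The second half uses a maximal subset with distinct subset sums, in the manner of~\cite{ES}.

\begin{lemma}\label{lem:count}
The number of $n$-element sets $A\subseteq[N]$ of dimension $\rho$ with $\sigma(A)=u=\binom{n+1}2+1+j$ is at most
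\[
N^\rho\exp\big(O(\sqrt j\log u+\log^3u)\big),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Write $A=\{a_1<\dots<a_n\}$ and $\Sigma_i=\Sigma(\{a_1,\dots,a_i\})$. Let $G_i$ be the set of elements of $\Sigma_{i-1}$ that are less than $a_i+a_1$ and differ from $0,a_1,\dots,a_i$. The only element of $\Sigma_{i-1}+a_i$ below $a_i+a_1$ is $a_i$, so
\[
|\Sigma_i|-|\Sigma_{i-1}|=|\Sigma_{i-1}\setminus(\Sigma_{i-1}+a_i)|\ge i+|G_i|.
\]
Hence $\sum_i|G_i|\le j$.

Say that $i\ge2$ has type I if $a_i-a_1\notin\{a_2,\dots,a_{i-1}\}$, and type II if $\Sigma_{i-1}$ meets the open interval $(a_{i-1},a_i)$. If $i$ is the $t$-th index of type I, then $\{a_2,\dots,a_i\}$ splits into $t$ maximal progressions with difference $a_1$. All but one of them end at some $a_k$ with $k<i$, and then $a_k+a_1\in G_i$. Thus $|G_i|\ge t-1$. If $i$ is the $t$-th index of type II, then $G_i$ meets $t$ different gaps of $A$, so $|G_i|\ge t$. There are therefore $O(1+\sqrt j)$ indices of either type. For every other $i\ge2$, the number $a_i$ is the least element of $\Sigma_{i-1}$ above $a_{i-1}$. So $A$ is determined by $O(1+\sqrt j)$ of its elements together with their indices.

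Let $D\subseteq A$ be maximal subject to having distinct subset sums, and put $k=|D|\le\log_2u$. Every element of $A$ is a combination of $D$ with coefficients in $\{-1,0,1\}$. Given $D$, an element and its index can thus be specified in at most $n3^k\le u^3$ ways.

It remains to count the sets $D$. Fix such a combination for each element of $A$, taking the trivial one for elements of $D$. This defines a linear surjection $\pi:\Q^n\to\Q^k$ whose kernel lies in $\Lambda$. The subspace $\pi(\Lambda)$ has codimension $\rho$ and is spanned by vectors of $\{-n,\dots,n\}^k$, so there are at most $(2n+1)^{k^2}$ possibilities for it. The vector listing $D$ is orthogonal to $\pi(\Lambda)$, which leaves at most $N^\rho$ choices. Summing over $k$ gives at most $N^\rho\exp(O(\log^3u))$ sets $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We begin with the upper bounds. Summing Lemma~\ref{lem:count} over $j$ gives
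\begin{equation}\label{eq:dimone}
\sum_{A}p^{\sigma(A)}\le Np^{\binom{n+1}2}\exp\big(O_p(\log^3n)\big),
\end{equation}
where $A$ runs over the $n$-element subsets of $[N]$ of dimension one. A set of size $n$ and dimension $\rho\ge2$ satisfies, by Theorem~\ref{thm:main} and \eqref{eq:gamma},
\begin{equation}\label{eq:dimrho}
\sigma(A)\ge2^{\rho-2}\big((n-\rho)^2+4\big)\ge(1-o(1))(\rho-1)n^2
\end{equation}
as $n\to\infty$, uniformly in $\rho$. (Treat $\rho\le\sqrt n$ and $\rho>\sqrt n$ separately.) Also, the bound of Lemma~\ref{lem:count} is always $N^\rho p^{-o(u)}$.

Let $n$ be the least integer above $2\sqrt\ell-\frac12+\eps$. Then $\ell\sim n^2/4$, and $\binom{n+1}2\ge2\ell+\eps\sqrt\ell$ for large $N$. The probability that $X$ contains a translate of $\Sigma(A)$ is at most $Np^{\sigma(A)}$. By \eqref{eq:dimone}, the sets of dimension one contribute $o(1)$ in total. For $\rho\ge2$ and $\sigma(A)=u$, inequality \eqref{eq:dimrho} gives $(\rho+1)\ell\le(\frac34+o(1))u$. These sets contribute at most
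\begin{equation}\label{eq:tail}
n\sum_{u\ge n^2/2}p^{(1/4-o(1))u}=o(1).
\end{equation}
Hence $h(X)<n$ with high probability.

Now let $n$ be the least integer above $\sqrt{2\ell}+\frac12+\eps$. Then $\ell\sim n^2/2$, and $\binom n2\ge\ell+\eps\sqrt\ell$ for large $N$. The probability that $\Sigma^*(A)\subseteq X$ is at most $p^{\sigma(A)-1}$. By \eqref{eq:dimone}, with high probability this happens for no set of dimension one and size $n$ or $n-1$. That also excludes the $n$-element sets of dimension two whose model has $n-1$ vectors on a line: the remaining element occurs in no relation, so the other $n-1$ form a set of dimension one. Every other $n$-element set, of dimension $\rho$ and with $u$ subset sums, satisfies $\rho\ell\le(\frac34+o(1))u$. This follows from Proposition~\ref{prop:plane} if $\rho=2$, and from \eqref{eq:dimrho} if $\rho\ge3$. The contribution of these sets is again bounded by \eqref{eq:tail}, so $g(X)<n$ with high probability.

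For the lower bound on $h$, let $n=\lfloor2\sqrt\ell-\frac12-\eps\rfloor$ and $u=\binom{n+1}2+1$, so that $u\le2\ell-\eps\sqrt\ell$ for large $N$. A progression of length $u$ and difference $x$ is a translate of $\Sigma(\{x,2x,\dots,nx\})$. We find one by the usual second moment argument (compare~\cite{BYZ}). There are $M=\Theta(N^2/u)$ such progressions in $[N]$, and the expected number in $X$, namely $\mu=Mp^u$, grows faster than any power of $u$. Each progression meets at most $u^2N$ others in exactly one point, and at most $u^4$ in two or more points. The variance is thus $O(Mu^2Np^{2u-1}+\mu u^4)=o(\mu^2)$, and Chebyshev's inequality applies.

For the lower bound on $g$, let $n=\lfloor\sqrt{2\ell}+\frac12-\eps\rfloor$ and $u=\binom n2$, so that $u\le\ell-\eps\sqrt\ell$ for large $N$. Then $Np^u$ grows faster than any power of $\log N$. As in~\cite{BENTW}, consider the sets $\{x,2x,\dots,ux\}$ with $x$ prime, here for $u<x\le N/(4u)$. They are pairwise disjoint subsets of $[1,N/4]$ and there are $\Omega(N/(u\log N))$ of them, so with high probability one lies in $X$. Fix such an $x$, having examined only $X\cap[1,N/4]$. The interval $(N/2,N]$ contains $\Omega(N/u)$ disjoint progressions $\{y,y+x,\dots,y+ux\}$, and with high probability one of these lies in $X$ too. The set $A=\{x,2x,\dots,(n-1)x,y\}$ then satisfies $\Sigma^*(A)\subseteq X$.
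\end{proof}

\section{Lists, quotients and increments}\label{sec:tools}

Projection creates repeated vectors, so we work with \emph{lists}, that is, finite sequences of non-zero vectors. The subset sums of a list are taken over subsets of the index set. The \emph{rank} $r(A)$ of a list is the dimension of its span, its \emph{nullity} is $|A|-r(A)$, and we put
\[
f(A)=\frac{\sigma(A)}{2^{r(A)}}.
\]
Every list has $f(A)\ge1$, with equality for the empty list.

Changing the sign of a term translates $\Sigma(A)$, so we change signs whenever convenient. The \emph{multiplicity} of $v$ is the number of terms equal to $\pm v$. A non-empty list is \emph{constant} if its terms all agree up to sign.

A term is \emph{free} if it is not in the span of the other terms, and a list is \emph{reduced} if it has no free term. Deleting all the free terms leaves a reduced list, the \emph{core}, which has the same nullity and the same value of $f$. A non-empty reduced list has nullity at least one.

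Let $W$ be a subspace spanned by terms of $A$. We write $A_W$ for the list of terms in $W$, and $A/W$ for the list of images of the other terms modulo $W$. The ranks of $A_W$ and $A/W$ add up to that of $A$, and so do the nullities. If $A$ is reduced, then so is $A/W$.

\subsection{Deleting a term}

Following Erd\H os and Heilbronn~\cite{EH} and Olson~\cite{Ols}, we bound $\sigma$ one term at a time, by estimating $|(Y+x)\setminus Y|$ for a set $Y$ of subset sums. Estimating such an increment by a projection is a device also used in \cite[Section 3]{CDK}. We keep slightly more information: let $\sigma_x(A)$ be the number of cosets of $\Z x$ that meet $\Sigma(A)$.

\begin{lemma}\label{lem:basic}
Let $x$ be a term of a list $A$, and put $L=\Q x$. Then
\begin{equation}\label{eq:delete}
\sigma(A)\ge\sigma(A\setminus x)+\sigma_x(A)\qquad\text{and}\qquad\sigma_x(A)\ge\sigma(A/L).
\end{equation}
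If the terms on $L$ have $t$ different lengths and $x$ is a longest one, then
\begin{equation}\label{eq:longest}
\sigma_x(A)\ge t\,\sigma(A/L).
\end{equation}
For every subspace $W$ spanned by terms of $A$,
\begin{equation}\label{eq:product}
\sigma(A)\ge\sigma(A\setminus A_W)+\big(\sigma(A_W)-1\big)\sigma(A/W)\ge\sigma(A_W)\,\sigma(A/W).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\Sigma(A\setminus x)$, so that $\Sigma(A)=Y\cup(Y+x)$. In each coset of $\Z x$ that meets $Y$, adding $x$ to the last element of $Y$ gives a new sum. This proves the first part of \eqref{eq:delete}, and the second part is clear.

For \eqref{eq:longest}, make the terms on $L$ positive multiples of $x$. Then $0$ and the $t-1$ shorter vectors are incongruent modulo $\Z x$. Each of the $\sigma(A/L)$ cosets of $L$ that meets $\Sigma(A)$ does so in a set containing a translate of these $t$ vectors.

For \eqref{eq:product}, add $\Sigma(A_W)$ separately to each non-empty intersection of $\Sigma(A\setminus A_W)$ with a coset of $W$. Then use the inequality $|Y+Z|\ge|Y|+|Z|-1$, valid for finite non-empty sets in a torsion-free abelian group.
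\end{proof}

In particular, if $x$ is not free then $f(A)\ge f(A\setminus x)+\frac12f(A/L)$, and the last term may be multiplied by $t$ in the situation of \eqref{eq:longest}.

\begin{lemma}\label{lem:lists}
Let $B$ be a list of nullity $k$.
\begin{itemize}
\item[(i)] $f(B)\ge(k+2)/2$.
\item[(ii)] If the core of $B$ has rank one and is not constant, then $f(B)\ge(k+3)/2$.
\item[(iii)] If the core of $B$ has rank at least two, then $f(B)\ge3(k+1)/4$.
\item[(iv)] If all multiplicities are at most two, then $f(B)\ge(k^2+3k+8)/8$.
\item[(v)] If $B$ has rank one, has $n$ terms and has all multiplicities at most $\mu$, then $\sigma(B)\ge1+\sum_{i=1}^n\lceil i/\mu\rceil$. The inequality is strict if the terms have more than $\lceil n/\mu\rceil$ different lengths.
\end{itemize}
\end{lemma}

\begin{proof}
In (i)--(iv) we may take $B$ reduced, and we use induction on $k$. The case $k=0$ is trivial.

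Deleting a term lowers $f$ by at least $1/2$, which gives (i). In (ii), deleting a longest term lowers $f$ by at least $1$, and (i) applies to what remains.

In (iii), the case $k=1$ is contained in (i), so let $k\ge2$. For every line $L$ spanned by a term, $B/L$ is non-empty and reduced, and so $f(B/L)\ge3/2$. Deleting a term $x$ therefore lowers $f$ by at least $3/4$. If the core of $B\setminus x$ has rank at least two, the induction applies. Otherwise some line $L$ contains at least $k$ terms, and \eqref{eq:product} gives $f(B)\ge\frac{k+1}2\cdot\frac32$.

In (iv), take a line containing $m\ge1$ terms. Then $m\le k+1$, and the quotient has nullity $k-m+1$. By \eqref{eq:longest} and (i), deleting a longest term on this line lowers $f$ by at least $\frac14\lceil m/2\rceil(k-m+3)$. This is at least $(k+1)/4$: for $m=1$ it is clear, and for $m\ge2$ it follows from
\begin{equation}\label{eq:concave}
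m(k-m+3)-2(k+1)=(m-2)(k+1-m).
\end{equation}
Hence $f(B)\ge1+\sum_{j=1}^k(j+1)/4$, as required.

For (v), repeatedly delete a longest term and apply \eqref{eq:delete} and \eqref{eq:longest}.
\end{proof}

We record two instances of (ii) and (iii). If the core of $B$ is not constant, then
\begin{equation}\label{eq:small}
f(B)\ge\tfrac94\ \text{ when }k=2,\qquad f(B)\ge3\ \text{ when }k=3.
\end{equation}

\subsection{Repeated vectors in a quotient}

Repetitions in $A/L$ make $\sigma(A/L)$ small. When $A$ is asymmetric, there are two ways to recover the loss. The first is to choose $L$ well.

\begin{obs}\label{obs:norm}
Let $A$ be an asymmetric set, and let $x\in A$ have maximal length in some Euclidean norm. Then no three elements of $A$ are congruent modulo $\Z x$.
\end{obs}

Indeed, two of the three, say $a$ and $b$, would satisfy $\|a-b\|\ge2\|x\|\ge\|a\|+\|b\|$, which forces $b=-a$. The hypothesis is unaffected by changes of sign.

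The second way is to count inside the fibres of the projection.

\begin{lemma}\label{lem:fibres}
Let $A$ be an asymmetric set with exactly one element on the line $L$. Suppose that $A/L$ consists of $u_1,u_1,\dots,u_d,u_d$ and a further list $R$. Let $H_j$ be the set of vectors $\sum z_iu_i$ for which $z\in\{-1,0,1\}^d$ has at least $j$ zero coordinates. Then
\[
\sigma(A)\ge2|H_0+\Sigma(R)|+\sum_{j=1}^d|H_j+\Sigma(R)|.
\]
\end{lemma}

\begin{proof}
The two elements of $A$ above $u_i$ differ by a non-zero vector of $L$. A point of $\sum u_i+H_j+\Sigma(R)$ is a subset sum of $A/L$ that uses exactly one term from each of at least $j$ pairs. We may exchange the term used in any of these pairs, and we may add the element on $L$. The fibre of $\Sigma(A)$ above the point therefore contains a translate of the set of subset sums of $j+1$ non-zero vectors, and so has at least $j+2$ elements. The lemma follows because $H_0\supseteq H_1\supseteq\dots\supseteq H_d$.
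\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We must show that $f(A)\ge\gamma(r,s)$, and we argue by induction on $|A|$. Since $\gamma(r,0)=1$ and $\gamma(r,s)$ is non-increasing in $r$, we may replace $A$ by its core and assume $s\ge1$. The case $r=1$ is Lemma~\ref{lem:lists}(v) with $\mu=1$. So let $A$ be reduced, of rank $r\ge2$ and nullity $s\ge1$.

Fix a Euclidean norm and an element $x\in A$ of maximal length. Put
\[
L=\Q x,\qquad m=|A_L|,\qquad B=A/L,\qquad I=\frac{\sigma_x(A)}{2^{r-1}}.
\]
The list $B$ is reduced, of rank $r-1$ and nullity $s-m+1\ge1$. By \eqref{eq:delete} and the induction hypothesis, $f(A)\ge\gamma(r,s-1)+I/2$. The induction step therefore succeeds whenever $I$ is at least $\theta(r,s)=2\gamma(r,s)-2\gamma(r,s-1)$. These thresholds are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
\theta(r,s)&s=1&s=2&s=3&s=4&s=5&s\ge6\\ \hline
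r=2&3/2&5/2&4&5&7&s+1\\
r\ge3&3/2&5/2&7/2&21/4&29/4&s+1
\end{array}
\]

They can be missed, but only when $B$ has one of three shapes. Call a list \emph{exceptional} if, after changes of sign, one of the following holds.
\begin{itemize}
\item[(E1)] It is $u_1,u_1,\dots,u_d,u_d$, where $d\in\{2,3\}$ and the $u_i$ are parallel and of different lengths.
\item[(E2)] It is $u_1,u_1,\dots,u_d,u_d$, where $d\ge2$ and the $u_i$ are linearly independent.
\item[(E3)] It contains $u_1,u_1,u_2,u_2,u_3,u_3$, where the $u_i$ span a plane and $u_1+u_2+u_3=0$, and it has no other term parallel to any $u_i$.
\end{itemize}

The theorem will follow from three lemmas.

\begin{lemma}\label{lem:crowded}
If $m\ge2$, or if some multiplicity in $B$ is at least three, then $I\ge\theta(r,s)$.
\end{lemma}

\begin{lemma}\label{lem:double}
Let $P$ be a reduced list of rank at least two and nullity $k\le5$, with all multiplicities at most two. Assume Theorem~\ref{thm:main} for sets of size at most $|P|$. Then $P$ is exceptional or $f(P)\ge\theta(3,k)$.
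\end{lemma}

\begin{lemma}\label{lem:exceptional}
If $m=1$, $s\le5$ and $B$ is exceptional, then $f(A)\ge\gamma(r,s)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:crowded} we may assume that $m=1$ and that all multiplicities in $B$ are at most two. Then $B$ has nullity $s$, and $I\ge f(B)$. If $s\ge6$, Lemma~\ref{lem:lists}(iv) gives $I\ge(s^2+3s+8)/8\ge s+1$, which suffices.

Let $s\le5$. By Lemma~\ref{lem:exceptional} we may assume that $B$ is not exceptional. If $r\ge3$, Lemma~\ref{lem:double} gives $I\ge\theta(r,s)$. If $r=2$, then $B$ has rank one and $s+1$ terms, and Lemma~\ref{lem:lists}(v) gives $\sigma(B)\ge3,5,7,10,13$ for $s=1,\dots,5$. Since (E1) fails, the inequality is strict for $s=3$ and $s=5$. Hence $I\ge\sigma(B)/2\ge\theta(2,s)$.
\end{proof}

The three lemmas are proved in Sections~\ref{sec:crowded}--\ref{sec:exceptional}, and Proposition~\ref{prop:plane} in Section~\ref{sec:plane}.

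\subsection{Parallel vectors or a high multiplicity: A proof of Lemma~\ref{lem:crowded}}\label{sec:crowded}

We first dispose of the case in which $s=5$, $m\le2$ and $B$ is constant. Here $r=2$, and after changes of sign the $j=7-m\ge5$ elements of $A$ outside $L$ lie in one coset of $L$. By Observation~\ref{obs:norm}, three of them, $a,b,c$, are pairwise incongruent modulo $\Z x$. For each $1\le i\le j-1$, the sums of $i$ of the $j$ elements meet at least three cosets of $\Z x$. To see this for $i\le j-2$, add $a$, $b$ or $c$ to a fixed sum of $i-1$ other elements; for $i=j-1$, omit $a$, $b$ or $c$. Different values of $i$ give different cosets of $L$. Counting $i=0$ and $i=j$ as well, we get $\sigma_x(A)\ge3(j-1)+2\ge14$, so $I\ge7=\theta(2,5)$. We exclude this case from now on.

Note that $\theta(r,s)\le s+1$ unless $s=5$, or $s=4$ and $r\ge3$.

\medskip
\noindent\textbf{Case I. $m\ge2$.}

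Recall that $m\le s$. By \eqref{eq:longest}, Lemma~\ref{lem:lists}(i) and \eqref{eq:concave},
\[
I\ge mf(B)\ge\frac{m(s-m+3)}2\ge s+1.
\]
So only $s\in\{4,5\}$ needs attention, and for these values $3s/2\ge\theta(r,s)$. If $m\ge3$, then $m(s-m+3)=3s+(m-3)(s-m)\ge3s$, and we are done. If $m=2$ and $r\ge3$, Lemma~\ref{lem:lists}(iii) gives $I\ge2f(B)\ge3s/2$. Finally, if $m=2$, $r=2$ and $s=5$, then $B$ is not constant, and Lemma~\ref{lem:lists}(ii) gives $I\ge2f(B)\ge7$.

\medskip
\noindent\textbf{Case II. $m=1$.}

Let $u$ have the largest multiplicity in $B$, which is at least three. After changes of sign, Observation~\ref{obs:norm} provides two elements $a,b\in A$ above $u$ that are incongruent modulo $\Z x$. Let $B'$ be $B$ with the images of $a$ and $b$ deleted. It has the same rank as $B$ and has nullity $s-2$. Above each point of $u+\Sigma(B')$ there are two subset sums of $A$ that differ by $a-b$. Hence $\sigma_x(A)\ge\sigma(B)+\sigma(B')$, and
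\[
I\ge f(B)+f(B')\ge\frac{s+2}2+\frac s2=s+1.
\]
If $s=4$ and $r\ge3$, Lemma~\ref{lem:lists}(iii) improves this to $I\ge\frac{15}4+2>\frac{21}4$.

Let $s=5$, so that $B$ is not constant. Suppose that the core of $B'$ is constant. It then consists of four copies of some $\pm v$, so $u$ has multiplicity at least four in $B$. Thus $u$ occurs at least twice in $B'$ and belongs to its core, whence $u=\pm v$. So $B$ contains six copies of $\pm u$. These account for the whole nullity of the reduced list $B$, which is therefore constant, a contradiction.

It follows from \eqref{eq:small} that $f(B')\ge3$. By Lemma~\ref{lem:lists}, $f(B)\ge4$ if $r=2$ and $f(B)\ge9/2$ if $r\ge3$. In both cases $I\ge\theta(r,5)$.\qed

\subsection{Multiplicities at most two: A proof of Lemma~\ref{lem:double}}\label{sec:double}

We prove that if $P$ is not exceptional then $f(P)\ge\tau_k$, where
\[
(\tau_1,\dots,\tau_5)=\Big(\frac74,\ \frac52,\ \frac72,\ \frac{21}4,\ \frac{29}4\Big).
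\]
These numbers satisfy $\tau_k\ge\theta(3,k)$, and $\frac32\tau_k\ge\tau_{k+1}$ for $k\le4$.

\medskip
\noindent\textbf{Case I. Some line $K$ contains $q\ge3$ terms of $P$.}

The list $P/K$ is non-empty and reduced, of nullity $k'=k-q+1\ge1$. So $q\le5$, and Lemma~\ref{lem:lists}(v) gives $\sigma(P_K)\ge5,7,10$ for $q=3,4,5$. If $k'=1$, then $k=q$, and \eqref{eq:product} gives $f(P)\ge\frac{15}4,\frac{21}4,\frac{15}2$ respectively, as required.

There remain $(q,k')=(3,2),(4,2),(3,3)$, for which $k=4,5,5$. If $P/K$ is not constant, then \eqref{eq:product} and \eqref{eq:small} give $f(P)\ge\frac{45}8,\frac{63}8,\frac{15}2$ respectively, which is enough.

Suppose that $P/K$ is constant. Then $P$ has rank two, and we may assume that its $k'+1\ge3$ terms outside $K$ lie in one coset of $K$. They are not all equal, so they span the plane. By Lemma~\ref{lem:lists}(i) they have at least $6$ subset sums when $k'=2$. When $k'=3$ their core is not constant, because no multiplicity exceeds two, and by \eqref{eq:small} they have at least $9$ subset sums. In the three cases, the first inequality of \eqref{eq:product} gives
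\[
\sigma(P)\ge6+4\cdot4=22,\qquad\sigma(P)\ge6+6\cdot4=30,\qquad\sigma(P)\ge9+4\cdot5=29.
\]
Each of these is at least $4\tau_k$.

\medskip
\noindent\textbf{Case II. Every line contains at most two terms of $P$.}

Change signs so that $P$ is obtained from an asymmetric set $S$ by repeating some of its elements. Every free element of $S$ is repeated, since $P$ is reduced. If all elements of $S$ are free, then (E2) holds.

Otherwise, deleting both copies of a free element of $S$ divides $f(P)$ by $3/2$ and lowers $k$ by one. Since $\frac32\tau_k\ge\tau_{k+1}$, it is enough to treat a reduced set $S$, now of any positive rank, and to show that $f(P)\ge\tau_k$ or (E3) holds. Let $s'\ge1$ be the nullity of $S$, and let $d=k-s'$ be the number of repeated elements.

Suppose first that $s'=1$. Then $S=\{u_1,\dots,u_c\}$ has rank $c-1$, and its relations are the multiples of one relation $\sum n_iu_i=0$, where the $n_i$ are non-zero integers with greatest common divisor $1$. If $u_i$ has multiplicity $m_i$, then $\Sigma(P)$ is the image of the box $\prod\{0,\dots,m_i\}$. The fibres of this map are progressions with difference $(n_1,\dots,n_c)$. Therefore
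\begin{equation}\label{eq:circuit}
\sigma(P)=\prod_i(m_i+1)-\prod_i\max(0,\,m_i+1-|n_i|),
\end{equation}
and so $f(P)\ge2(3/2)^d-2^{d+1-c}$. Here $k=d+1$.
\begin{itemize}
\item If $c\ge4$, we get $f(P)\ge\frac{15}8,\frac{11}4,4,\frac{23}4,\frac{65}8$ for $d=0,\dots,4$.
\item If $c=3$, we get $f(P)\ge\frac74,\frac52,\frac72$ for $d=0,1,2$. For $d=3$, either all $|n_i|$ equal $1$ and (E3) holds, or \eqref{eq:circuit} gives $f(P)\ge(27-4)/4>\tau_4$.
\item If $c=2$, then $d=0$ by the assumption of Case II, and $f(P)=2$.
\end{itemize}
This settles $s'=1$.

Now let $s'\ge2$. By Theorem~\ref{thm:main}, $f(S)$ is at least $3$, $19/4$ or $59/8$ according as $s'=2$, $s'=3$ or $s'\ge4$. Build $P$ from $S$ by adding the repeated terms one at a time. Suppose that a second copy of $u$ is added to a list $P'$ of nullity $j$. Then $u$ is the only term of $P'$ on its line, so $P'/\Q u$ is reduced and has nullity $j$. The value of $f$ rises by at least
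\begin{equation}\label{eq:rise}
\tfrac12f(P'/\Q u)\ge\frac{j+2}4.
\end{equation}
For $s'\ge4$ we already have $f(S)>\tau_5$. For $s'=3$ we obtain $f(P)\ge\frac{19}4,6,\frac{15}2$ when $k=3,4,5$. For $s'=2$ we obtain $f(P)\ge3,4,\frac{21}4,\frac{27}4$ when $k=2,3,4,5$. Only the very last bound falls short, and it does so by $1/2$.

So let $s'=2$, with repeated elements $u_1,u_2,u_3$. If $S$ has rank at least three, Lemma~\ref{lem:lists}(iii) replaces the right side of \eqref{eq:rise} by $3(j+1)/8$. Then $f(P)\ge3+\frac98+\frac{12}8+\frac{15}8=\frac{15}2$.

If $S$ has rank two, Lemma~\ref{lem:lists}(ii) improves \eqref{eq:rise} by $1/4$ for each $i$ such that $S/\Q u_i$ is not constant. Two such values of $i$ give the missing $1/2$. Otherwise we may assume that $S/\Q u_1$ and $S/\Q u_2$ are both constant. Then
\[
|\det(u_1,u_3)|=|\det(u_1,u_2)|=|\det(u_2,u_3)|\ne0.
\]
Hence $u_3=\pm u_1\pm u_2$, and (E3) holds.\qed

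\subsection{The exceptional quotients: A proof of Lemma~\ref{lem:exceptional}}\label{sec:exceptional}

In each case we apply Lemma~\ref{lem:fibres}.

Under (E1) we have $r=2$ and $s=2d-1$, and we may regard the $u_i$ as increasing positive numbers. If $d=2$, then $|H_0|\ge7$ by Lemma~\ref{lem:lists}(v), while $|H_1|=5$ and $|H_2|=1$. So $\sigma(A)\ge20=4\gamma(2,3)$. If $d=3$, then $|H_0|\ge13$, $|H_2|=7$ and $|H_3|=1$. Also $|H_1|\ge11$, since $H_1\setminus H_2$ contains $\pm(u_1+u_3)$ and $\pm(u_2+u_3)$. So $\sigma(A)\ge45>4\gamma(2,5)$.

Under (E2) we have $s=d$ and $r=s+1\ge3$. The $3^s$ combinations of the $u_i$ are distinct and have $s3^{s-1}$ zero coefficients in total. Hence $f(A)\ge(3/2)^s(1+s/6)$. For $s=2,3,4,5$ this equals $3,\frac{81}{16},\frac{135}{16},\frac{891}{64}$, and each value is at least $\gamma(r,s)$.

Under (E3) we have $r\ge3$. Let $W$ be the three-dimensional preimage of the plane spanned by the $u_i$. Then $A_W/L$ consists of the three pairs and a list $R$, and $A_W$ has nullity $4+|R|\le s$. Since $u_1+u_2+u_3=0$,
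\[
H_3=\{0\},\quad H_2=H_3\cup\{\pm u_i\},\quad H_1=H_2\cup\{u_i-u_j:i\ne j\},\quad H_0=H_1\cup\{\pm2u_i\}.
\]
These sets have $1,7,13,19$ elements. If $R$ is empty, then $\sigma(A_W)\ge2\cdot19+13+7+1=59$, and $A/W$ has nullity $s-4$. By \eqref{eq:product}, $f(A)\ge\frac{59}8$ if $s=4$, and $f(A)\ge\frac{59}8\cdot\frac32>11=\gamma(r,5)$ if $s=5$.

Otherwise $s=5$, and $R$ is a single vector $v$ parallel to no $u_i$. Let $\phi$ be a linear form on the plane with kernel $\Q v$. After renumbering the $u_i$ and possibly negating $\phi$, we have $\alpha=\phi(u_1)>0$ and $\beta=\phi(u_2)>0$. Then $\phi(H_2)$ contains $0$, $\pm\alpha$ and $\pm(\alpha+\beta)$. The set $\phi(H_1)$ also contains $\pm(2\alpha+\beta)$, and $\phi(H_0)$ also contains $\pm2(\alpha+\beta)$. Since $|H_j+\{0,v\}|\ge|H_j|+|\phi(H_j)|$, we obtain
\[
\sigma(A_W)\ge59+2\cdot9+7+5+1=90.
\]
Hence $f(A)\ge f(A_W)>11$.\qed

\subsection{The gap in dimension two: A proof of Proposition~\ref{prop:plane}}\label{sec:plane}

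We use induction on $n$. If some line contains $n-2$ elements of $A$, then \eqref{eq:product} gives $\sigma(A)\ge3\binom{n-1}2$, which is enough. So suppose that every line contains at most $n-3$ elements. Let $x\in A$ have maximal length in a Euclidean norm. The set $A\setminus x$ satisfies the hypothesis of the proposition, so by \eqref{eq:delete} it suffices to prove that $\sigma_x(A)\ge3n-18$.

Put $L=\Q x$, $m=|A_L|$ and $B=A/L$. If $m\ge3$, then \eqref{eq:longest} gives $\sigma_x(A)\ge m(n-m+1)\ge3(n-2)$. Let $m\le2$. If all multiplicities in $B$ are at most four, then Lemma~\ref{lem:lists}(v) gives
\[
\sigma_x(A)\ge\sigma(B)\ge\sum_{i=1}^{n-2}\lceil i/4\rceil\ge3(n-2)-12.
\]
Otherwise, after changes of sign, five elements of $A$ lie in one coset of $L$. By Observation~\ref{obs:norm}, three of them are pairwise incongruent modulo $\Z x$. The remaining terms of $B$ number at least $n-5$, so they have at least $n-4$ subset sums. Adding one of the three elements to a lift of each of these sums gives $\sigma_x(A)\ge3(n-4)$.\qed

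\end{document}
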